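# Koszul criteria for properadic and wheeled envelopes of dioperads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin gave a sufficient condition for the properadic envelope of a quadratic dioperad to be Koszul. He applied it to quadratic Poisson structures and left the wheeled case open. We weaken both hypotheses of his criterion, and we prove a criterion for wheeled envelopes, valid in all genera. We then settle the open case. The wheeled Koszul complex of quadratic Poisson structures is a resolution in every arity except $(0,0)$, where its first homology is infinite-dimensional. The wheeled properad of homogeneous Poisson structures of degree $r\ge1$ is Koszul if and only if $r\ne2$.

## 1. Results

### 1.1. Setting

The field $\Bbbk$ has characteristic zero. We identify a connected weight-graded dioperad with its augmentation ideal $D=\bigoplus_{w\ge1}D_w$. The space $D_w(m,n)$ of operations with $m$ inputs and $n$ outputs is a finite-dimensional graded vector space with zero differential.

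Graphs are finite, connected and directed. They have at least one vertex and labelled input and output legs. "Edge" means internal edge. Loops and multiple edges are allowed.

Let $W(D)$ be spanned by graphs with vertices decorated by the suspension $sD$, modulo isomorphism. Its differential is the sum of the contractions of non-loop edges. Let $B(D)$ be its quotient by the graphs containing a directed cycle. This is the complex $\mathsf B^\diamond_{\mathsf{prop}}(D)$ of [K].

The *excess* of a graph is $\sum_v(w(v)-1)$, where $w(v)$ is the weight of the decoration at $v$. The differential raises the excess by one. A complex is **pure** if its cohomology lies in excess zero.

Suppose $D$ is quadratic. Let $P=D^!$, and let $P_\infty$ be the dioperadic cobar construction of $D^*$. The graded duals of $B(D)$ and $W(D)$ are the properadic envelope $U(P_\infty)$ and the wheeled envelope $P_\infty^\circlearrowright$, without their vertexless graphs. We grade them by excess. Purity of $B(D)$, respectively $W(D)$, then says that
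$$U(P_\infty)\to U(P),\qquad\text{respectively}\qquad P_\infty^\circlearrowright\to P^\circlearrowright,$$
is a quasi-isomorphism. In the first case $U(P)$ is a Koszul properad and $P$ is genus-contractible ([MV, Propositions 48–49], [K, §1.2]).

We use twisted algebras with the product $\diamond$ of [K]. The symbols $\partial_{\rm in}$ and $\partial_{\rm out}$ mean marking an input or an output. Let $R$ be a twisted algebra and $N$ a left $R$-module, both in positive weights. Call $N$ **linear** if the bar complex
$$\operatorname{Bar}(R,N)=\bigoplus_{n\ge0}(sR)^{\diamond n}\diamond sN$$
is pure, the excess being the weight minus the number of factors. This means that $N$ is a Koszul module generated in weight one. The same definition applies to right modules.

### 1.2. Previous results

**Theorem (Khoroshkin [K]).** *Let $D$ be quadratic, with $D(m,n)=0$ when $mn=0$. Then $B(D)$ is pure provided that:*

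- (H1) *the algebra $\partial_{\rm in}\partial_{\rm out}D$ is generated in weight one and Koszul;*
- (H2) *its right module $\partial_{\rm in}^2\partial_{\rm out}D$ is linear.*

He deduced that the properad of quadratic Poisson structures is Koszul. He states as an open problem whether the wheeled properad, studied in [KM], is Koszul. His later Gröbner theory [K′] concerns dioperads, that is, genus zero.

For wheeled envelopes, Merkulov [M] proved that $\mathrm{Lie}_\infty^\circlearrowright\to\mathrm{Lie}^\circlearrowright$ is a quasi-isomorphism, and that the analogous statement for odd Lie bialgebras is false. Markl, Merkulov and Shadrin [MMS] introduced wheeled Koszulness and treated the associative and commutative operads. Dotsenko [D] expressed the wheeled bar homology of a class of operads through cyclic homology. These positive results concern operads, whose graphs have genus at most one. I know of no earlier criterion for wheeled envelopes in arbitrary genus.

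### 1.3. New results

A *source* is a vertex with no incoming edge; it may carry input legs. An *out-tree* is a tree with exactly one source. Every other vertex of an out-tree has exactly one incoming edge. Out-trees span a subcomplex $T\subset B(D)$.

Let $\sigma$ denote the set of input legs at the source of an out-tree. Contraction can only enlarge $\sigma$. So requiring $\sigma$ to contain certain legs defines a subcomplex of $T$, and requiring it to avoid certain legs defines a quotient. We write such conditions in brackets.

**Theorem A.** *Suppose $D(0,n)=0$ for all $n$. Then $B(D)$ is pure provided that:*

- (A1) *the operad $D(1,-)$ of one-input operations is Koszul, that is, has pure bar complex;*
- (A2) *the complex $T[x,y\in\sigma]$ is pure, where $x\ne y$ are input legs.*

*If also $D(m,0)=0$ for all $m$, then* (A1) *and* (H2) *imply* (A2).

Condition (A1) is necessary, because the bar complex of $D(1,-)$ is the summand of $B(D)$ of genus zero with one input. Thus (H1) is replaced by a necessary condition, which is vacuous for quadratic Poisson structures. The passage from (H2) to (A2) is also a strict gain (§3.3).

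For the wheeled criterion, put
$$\mathbb A_k=\partial_{\rm in}^{k+1}\partial_{\rm out}^{k+1}D,\qquad \mathbb M_k=\partial_{\rm in}^{k+1}\partial_{\rm out}^{k}D\qquad(k\ge0).$$
The marked inputs are ordered, and so are the marked outputs. To multiply two operations, join the last marked output of the first to the first marked input of the second. Then concatenate the remaining lists of marked inputs, and likewise of marked outputs. This makes $\mathbb A=\bigoplus_k\mathbb A_k$ a twisted algebra and $\mathbb M=\bigoplus_k\mathbb M_k$ a left module, both graded by $k$. The subalgebra $\mathbb A_0$ is the algebra in (H1).

**Theorem B.** *Suppose that:*

- (W1) *$\mathbb A_0$ and $\mathbb M_0$ are linear left $\mathbb A_0$-modules;*
- (W2) *$\mathbb A_{>0}$ and $\mathbb M_{>0}$ are linear left $\mathbb A$-modules.*

*Suppose also that either $D(m,n)=0$ for $m<n$, or the opposite dioperad satisfies* (W1) *and* (W2). *Then $W(D)$ is pure in every arity other than $(0,0)$.*

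Let $P_r$ be the dioperad of Poisson bivectors whose coefficients are homogeneous of degree $r$. It has one generator, with $r$ symmetric inputs and two skew-symmetric outputs, subject to the Jacobi identity. Thus $P_2$ is the dioperad of quadratic Poisson structures.

**Theorem C.** *Let $r\ge2$.*

1. *The map $(P_r)_\infty^\circlearrowright\to P_r^\circlearrowright$ is a quasi-isomorphism in every arity other than $(0,0)$.*
2. *For $r\ge3$, the wheeled properad $P_r^\circlearrowright$ is Koszul.*
3. *The wheeled properad $P_2^\circlearrowright$ is not Koszul. In fact $H_1\big((P_2)_\infty^\circlearrowright(0,0)\big)$ is nonzero in every odd weight at least $5$.*

The case $r=1$ is Merkulov's theorem. I do not compute the full homology in arity $(0,0)$ for $r=2$, and Theorems A and B are only sufficient conditions.

## 2. Two reductions

**Filtering.** A statistic on graphs that is monotone under contraction defines a filtration. This filtration is finite in each arity, weight and genus. The associated graded differential keeps exactly the contractions that preserve the statistic. If the associated graded complex is pure, so is the original one. Tuples of statistics are ordered lexicographically.

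**Cutting.** Suppose each graph has a distinguished set of edges, which the differential preserves and never contracts. Cut these edges into pairs of legs. The *gluing pattern* records which legs belong to which connected piece and how they are paired.

Suppose that, for each pattern, the pieces range independently over pure complexes, and that the differential is the sum of their differentials. Then the whole complex is pure. Indeed, numbering the pieces and the cut edges gives a direct sum of tensor products of pure complexes. The original complex consists of the coinvariants under renumbering. The claim follows from the theorems of Künneth and Maschke.

## 3. The properadic criterion

The filtration in §3.2 is a variant of Khoroshkin's filtration by directly reachable subtrees, applied to all sources at once. We do not use his theorem.

### 3.1. Out-trees

**Lemma 1.** *Suppose* (A2) *holds in weights at most $w$. Let $S$ and $Z$ be sets of input legs. The following complexes are pure in weights at most $w$:*

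1. $T[x,y\in\sigma,\ \sigma\cap Z=\varnothing]$, *where $x,y\notin Z$;*
2. $T[x\in\sigma,\ \sigma\cap S\ne\varnothing]$, *where $x\notin S$;*
3. $T[\,|\sigma\cap S|\ge2\,]$;
4. $T$ *and* $T[x\in\sigma]$, *provided that* (A1) *holds and $D(0,-)=0$.*

*Proof.* In each weight, (1) implies (2) and (3). Order $S$ and filter by the least element of $\sigma\cap S$ for (2), or by its least two elements for (3). Every graded piece has the form (1).

We prove (1) by induction on the weight. Let $U$ be the set of vertices reachable from a leg in $Z$. It does not contain the source. Contracting an edge that enters $U$ from outside either gives zero or increases the weight of $U$. All other contractions preserve that weight.

Filter by the weight of $U$ and cut the edges entering $U$. The piece containing the source ranges over $T[x,y\in\sigma]$. Every other piece has smaller weight and ranges over $T[e\in\sigma,\ \sigma\cap Z\ne\varnothing]$, where $e$ is its incoming cut edge. This has the form (2), so it is pure by induction.

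For (4), let $F$ be the set of vertices $v$ such that $v$ and all its ancestors have exactly one input, counting both legs and edges. Contracting an edge that leaves $F$ lowers the weight of $F$. Other contractions preserve it. Filter by this weight and cut the edges leaving $F$.

If $F\neq\varnothing$, it ranges over the bar complex of $D(1,-)$. Each other piece has the form (2), with $x$ its incoming cut edge and $S$ the set of its other input legs. If $F=\varnothing$, the source has at least two input legs. We then obtain (3) in the case of $T$, and (2) in the case of $T[x\in\sigma]$. ∎

### 3.2. Proof of Theorem A

For a set $S$ of input legs, let $B_S\subset B(D)$ be the subcomplex of graphs in which every source carries at least two legs of $S$. We prove by induction on the weight that $B(D)$ and all $B_S$ are pure.

In an acyclic graph, let $F$ be the set of vertices $v$ such that $v$ and all its ancestors have at most one incoming *edge*. Let $R$ be its complement. Then:

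- $F$ spans a nonempty disjoint union of out-trees;
- no edge goes from $R$ to $F$;
- every source of the subgraph spanned by $R$ receives at least two edges from $F$.

These properties characterize the decomposition, because every vertex of $R$ is reachable from a source of $R$.

Consider the statistic
$$(\text{number of sources},\ \text{weight of }F).$$
A contraction inside $F$ or inside $R$ preserves both the decomposition and the statistic.

Now take an edge $u\to v$ with $u\in F$ and $v\in R$ whose contraction is acyclic. The vertex $v$ has another incoming edge, since otherwise it would lie in $F$. If $u$ is a source, the contraction lowers the number of sources. If not, the number of sources is unchanged and the merged vertex has at least two incoming edges. Then $F$ loses $u$ and gains nothing. In both cases the statistic strictly decreases.

Filter by this statistic and cut all edges from $F$ to $R$. A contraction inside $F$ never creates a directed cycle. A contraction inside $R$ can create one only inside $R$. Hence the pieces are independent.

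The components of $F$ range over $T$ in the case of $B(D)$, and over $T[|\sigma\cap S|\ge2]$ in the case of $B_S$. These are pure by Lemma 1. Each component of $R$ ranges over $B_{S'}$, where $S'$ is its set of cut edges. It has smaller weight, so this complex is pure by induction. This proves the first assertion.

For the second, assume (A1), (H2) and $D(-,0)=0$. We prove (A2) by induction on the weight. Fix an output leg $o$. Filter $T[x,y\in\sigma]$ by the weight of the path from the source to $o$, and cut the edges leaving this path. The path ranges over the bar complex in (H2). The other pieces range over complexes $T[e\in\sigma]$ in smaller weight, which are pure by Lemma 1(4). ∎

The same path filtration, applied to trees with one input, shows that (H1) implies (A1). So Theorem A contains Khoroshkin's theorem.

### 3.3. The hypotheses are strictly weaker

Let $D$ be the dual of the double Lie dioperad [L]. For $n\ge2$, the space $D(n,n)$ has weight $n-1$, and a basis of cyclic orders in which inputs and outputs alternate. All other components vanish. Composition glues planar corollas, up to sign. Condition (A1) is vacuous.

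To check (A2), fix a cyclic order of the legs. The inputs $x,y$ divide the other legs into two sides. Suppose one side has more than one leg. Separate the trees in which this whole side is attached to the source through a single edge from the remaining trees. Contracting that edge is a bijection from the first class to the second. The complex is therefore the cone of an isomorphism, and is acyclic. If both sides have one leg, there is only a corolla of weight one. So (A2) holds.

However, (H2) fails. The algebra acts at the marked output, so it enlarges only one side. An operation of arity $(4,4)$ with $x$ opposite $y$ is therefore not generated from weight one.

Theorem A thus recovers Leray's theorem that the double Lie properad is Koszul, which the earlier criterion does not cover.

## 4. The wheeled criterion

We prove Theorem B by induction on the weight. Fix an arity other than $(0,0)$. We may assume that it has an input leg $\ell$. Under the first alternative in the theorem, every graph has at least as many input legs as output legs. Under the second, we may reverse all directions.

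### Step 1. Mark a trail

A *trail* is a sequence
$$v_1\xrightarrow{e_1}v_2\xrightarrow{e_2}\cdots\xrightarrow{e_{m-1}}v_m\qquad(m\ge1)$$
in which $v_1$ carries $\ell$ and the edges are distinct. Vertices may repeat. Contracting a non-loop edge $e$ sends trails to trails: we delete $e$ from the sequence if it occurs. So decorated graphs with a marked trail form a complex $\widetilde W$.

Marking the trail with $m=1$ is a chain map $W(D)\to\widetilde W$. Forgetting the trail is a chain map that is left inverse to it. It therefore suffices to prove that $\widetilde W$ is pure.

### Step 2. Isolate the trail

Put $p=m-\#\{v_1,\dots,v_m\}$ and filter by
$$(\text{total weight of the visited vertices},\ p).$$
Contracting an edge between a visited and an unvisited vertex increases the first entry. Contracting a non-trail edge between two visited vertices preserves the first entry and increases the second. All other contractions preserve both.

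Cut every non-trail edge incident to a visited vertex. Each unvisited piece is an arbitrary graph of smaller weight with at least one leg. By induction, it ranges over a pure complex. It remains to prove purity of the complex $L$ of graphs whose marked trail uses every edge.

A graph in $L$ is described by a word $v_1\cdots v_m$. Equivalently, it is described by a partition of the positions $1,\dots,m$ into *blocks*, one for each vertex. At each vertex, mark the half-edges used by the trail, including $\ell$, in the order of use. A block of size $k+1$ is then decorated by $\mathbb A_k$, or by $\mathbb M_k$ if it contains $m$.

The edge $e_j$ can be contracted when $j$ and $j+1$ lie in different blocks. Its contraction identifies the two positions and merges their blocks.

### Step 3. Filter by overlaps

An *arc* is a pair $(x,y)$ of successive elements of one block. There are $p$ arcs. Two distinct arcs *overlap* if the corresponding open real intervals meet. Arcs of the same block never overlap.

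**Lemma 2.** *Let $j\in X$ and $j+1\in Y$, where $X\ne Y$ are blocks. Contracting $e_j$ does not increase the number of overlapping pairs of arcs. It preserves this number exactly when*
$$|X|=1,\quad\text{or}\quad |Y|=1,\quad\text{or}\quad \big(j=\max X\ \text{ and }\ j+1=\min Y\big).\tag{1}$$

*Proof.* Let $Z$ be the merged block. Overlaps among arcs of the other blocks are unchanged.

Fix an arc $(x,y)$ of another block. Let $\varphi$ collapse all positions below $x$ to one point, and all positions above $y$ to another. Exactly $|\varphi(X)|-1$ arcs of $X$ overlap $(x,y)$, and likewise for $Y$ and $Z$. Once $j$ and $j+1$ are identified, $\varphi(X)$ and $\varphi(Y)$ share a point and have union $\varphi(Z)$. Hence
$$|\varphi(Z)|-1\le(|\varphi(X)|-1)+(|\varphi(Y)|-1).$$
Under (1) they share exactly one point, since $\varphi$ is monotone. So equality holds in that case.

Finally, all overlaps between arcs of $X$ and arcs of $Y$ disappear. Under (1) there are none. If (1) fails, there is at least one. Indeed, if $j\ne\max X$, the arc starting at $j$ contains $j+1$ in its interior, so it overlaps an arc of $Y$ with endpoint $j+1$. The case $j+1\ne\min Y$ is symmetric. ∎

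Filter $L$ by the number of overlapping pairs. Only the edges satisfying (1) are now contracted. Call them *good*.

### Step 4. Decompose into strings

List the $2p$ ends of arcs from left to right. When one arc ends where another starts, list the right end first. This list, with its pairing of ends, is the *arc diagram*. Good contractions preserve it.

A *chain* is a maximal sequence of arcs in which the right end of each is immediately followed in the list by the left end of the next. All arcs of one block lie in one chain. Number the chains $C_1,\dots,C_q$ in the order of their leftmost ends.

Consider a maximal run of consecutive positions that are singleton blocks. If the next arc end is a left end, attach the run to the chain of that arc. Otherwise call the run *free*. A *string* is either a free run, or the set of vertices of a chain together with its attached runs. The strings partition the vertices. For example, the word
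$$a\,b\,c\,d\,c\,a\,e\,f\,f\,g$$
has strings $(a,e,f)$, $(b,c)$, $(d)$ and $(g)$.

The blocks of a string form a sequence $X_1,\dots,X_n$ with $\min X_{i+1}=\max X_i+1$. Call the $n-1$ edges at these junctions *links*. Links are good. Contracting one preserves the weight of every string.

Any other good edge joins a singleton to a non-singleton block, which belongs to some chain $C_i$. There are two possibilities.

- The singleton lies in a free run.
- The singleton lies in an attached run. As the edge is not a link, this run directly follows a position that is not last in its block. The run therefore lies between two left ends. So it is attached to a chain $C_{i'}$ that starts just after it, and $i'>i$.

In both cases, contraction moves positive weight into the string of $C_i$, from a free run or from a later chain. It strictly increases the statistic
$$(\text{weight of the string of }C_1,\ \dots,\ \text{weight of the string of }C_q).$$
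Filter by this statistic. Only links are now contracted.

Fix the arc diagram and the set of its gaps occupied by free runs. The strings can then be chosen independently. For a chain with $k$ arcs, we group consecutive arcs into blocks and insert any number of singletons before each block. A decorated string is thus a sequence
$$[a_1|\cdots|a_n],\qquad a_i\in\mathbb A_{k_i},\qquad \sum_i k_i=k,\qquad k_n>0.$$
If the trail ends in this string, then $a_n$ lies in $\mathbb M_{k_n}$ instead. Contracting a link multiplies adjacent entries. So the chain contributes the degree $k$ part of $\operatorname{Bar}(\mathbb A,\mathbb A_{>0})$ or of $\operatorname{Bar}(\mathbb A,\mathbb M_{>0})$.

Similarly, a free run contributes $\operatorname{Bar}(\mathbb A_0,\mathbb A_0)$, or $\operatorname{Bar}(\mathbb A_0,\mathbb M_0)$ if the trail ends in it.

The associated graded complex is a direct sum of $\diamond$-products of these complexes. They are pure by (W1) and (W2). This proves Theorem B. ∎

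## 5. Homogeneous Poisson structures

Fix integers $\alpha,\beta\ge1$. Say that $D$ has *type $(\alpha,\beta)$* if:

- for each $w\ge1$, the component $D_w$ is one-dimensional and concentrated in arity $(w\alpha+1,w\beta+1)$;
- every composition of nonzero operations is nonzero.

**Proposition 3.** *A dioperad of type $(\alpha,\beta)$ satisfies* (A1), (H2), (W1) *and* (W2).

### 5.1. Proof of Proposition 3

A *monomial* is a triple $(I,O,k)$, where $I$ and $O$ are finite sets of labels and $k\ge0$. Its *bidegree* is $(|I|+k,|O|+k)$. Monomials multiply by taking disjoint unions and adding the last entries.

Take $I$ and $O$ to be the unmarked inputs and outputs. In weight $w$, the algebra $\mathbb A$ then has a basis indexed by the monomials of bidegree $w(\alpha,\beta)$. Its product is that of monomials, up to nonzero scalars.

Let $\alpha',\beta'\ge0$. Say that a module has *shape $(\alpha',\beta')$* if it has the same description, with the monomials of bidegree $(w-1)(\alpha,\beta)+(\alpha',\beta')$ in weight $w\ge1$. Our modules have the following shapes; for the last two we replace $k$ by $k-1$.

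| Module | $\mathbb A$ | $\mathbb M$ | $\mathbb A_{>0}$ | $\mathbb M_{>0}$ |
|---|---|---|---|---|
| Shape | $(\alpha,\beta)$ | $(\alpha,\beta+1)$ | $(\alpha-1,\beta-1)$ | $(\alpha-1,\beta)$ |

In each case $\alpha'-\beta'$ is $\alpha-\beta$ or $\alpha-\beta-1$. Since these are integers,
$$(\alpha-\beta)(\alpha'-\beta')\ge0.\tag{2}$$

**Lemma 4.** *A module whose shape satisfies* (2) *is linear. The same holds if only monomials with $k=0$ are allowed in the algebra and the module.*

*Proof.* We use Priddy's PBW argument [P]. Put $\mu=\min(\alpha,\beta)$ and totally order the labels. Order the weight-one monomials first by decreasing $k$, then lexicographically by the increasing lists $I$ and $O$.

Every module monomial $(I,O,k)$ of weight $w\ge2$ has a weight-one left factor with last entry $k_1=\min(k,\mu)$. To see this, we need
$$|I|\ge\alpha-k_1,\qquad |O|\ge\beta-k_1.$$
If $k_1=k$, this follows from the bidegree. Otherwise, by (2) and symmetry, we may assume $\alpha\ge\beta$ and $\alpha'\ge\beta'$. Then $k_1=\beta$, and $|I|\ge|I|-|O|\ge\alpha-\beta$, as required.

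Choose the smallest available labels for this factor and repeat. This produces the lexicographically least factorization $g_1\cdots g_w$ into weight-one monomials, the last one in the module. Call it the *normal word*. The construction applies in particular to the algebra itself.

Write $g_i=(I_i,O_i,k_i)$. A word is normal exactly when, for all $i<j$,
$$(k_j>0\Rightarrow k_i=\mu),\qquad I_i<I_j,\qquad O_i<O_j.\tag{3}$$
Here inequalities between sets are elementwise.

It suffices to check (3) for $j=i+1$. The first condition propagates because $\mu\ge1$. The second propagates across nonempty sets. If $I_l=\varnothing$ for some $i<l<j$, then $k_l=\alpha=\mu$. Hence $k_i=\alpha$ and $I_i=\varnothing$, so there is nothing to prove. The third condition is symmetric.

Assign to a basis element $[x_1|\cdots|x_n]$ of the bar complex the concatenation of the normal words of its entries. Multiplying two adjacent entries preserves this word if their junction satisfies (3). Otherwise it strictly lowers the word. Filter by the word.

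For a fixed word, a bar is compulsory at each junction violating (3), and optional at every other junction. If there is an optional junction, removing its bar exhibits the graded piece as the cone of an isomorphism. If there is none, the piece is one-dimensional and has excess zero. So the bar complex is pure. The argument preserves the total value of $k$, and hence also proves the last assertion. ∎

Lemma 4 gives (W1) and (W2). The right module $\partial_{\rm in}^2\partial_{\rm out}D$ has shape $(\alpha-1,\beta)$ with $k=0$. Applying the lemma to the opposite algebra gives (H2). Condition (A1) is vacuous. This proves Proposition 3. ∎

The opposite of $D$ has type $(\beta,\alpha)$. Theorems A and B therefore give the following.

**Corollary 5.** *If $D$ has type $(\alpha,\beta)$, then $B(D)$ is pure, and $W(D)$ is pure outside arity $(0,0)$. If $\alpha\ne\beta$, all of $W(D)$ is pure.*

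For the last assertion, note that in a graph of weight $w$ the numbers of input and output legs differ by $w(\alpha-\beta)$. So there are no graphs without legs. Purity in genus zero also shows that $D$ is quadratic and Koszul.

### 5.2. The wheeled quadratic dual

Following [MMS], a quadratic wheeled properad is *Koszul* if the wheeled cobar construction of its quadratic dual resolves it. Quadratic relations here are combinations of graphs with one edge. These include traces of generators.

Let $D$ have type $(\alpha,\beta)$ and put $P=D^!$. The presentation of $P^\circlearrowright$ has no relations among traces of generators. Its quadratic dual is therefore $D^\circlearrowright$ modulo the traces of the generator.

This quotient is $D$ with zero traces. Indeed, contracting a spanning tree writes any graph of positive genus as an iterated trace of an element of $D$. By the definition of type, that element is a multiple of a tree of generators in which a prescribed input and output lie on the same vertex. Its trace therefore vanishes in the quotient.

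It follows that the cobar construction in question is $P_\infty^\circlearrowright$. Hence **$P^\circlearrowright$ is Koszul if and only if $W(D)$ is pure.**

### 5.3. Proof of Theorem C(1) and (2)

Define $D$ as follows. In arity $(w(r-1)+1,w+1)$, let $sD_w$ be the top exterior power of the span of the outputs. The outputs are odd, and permutations of inputs act trivially. Composition takes the wedge product and removes the glued output.

A decorated graph is then a graph with an ordering, up to sign, of its edges and output legs. Contraction of $e$ acts on this ordering by $\partial/\partial e$.

The dual differential is the Schouten formula $d\pi=\pm\frac12[\pi,\pi]$. Here $\pi=\sum_{w\ge1}\pi_w$, and $\pi_w$ is a $(w+1)$-vector field with coefficients of degree $w(r-1)+1$. So $D^!=P_r$. For $r=2$ this is the complex of [KM], up to the convention for directions.

The dioperad $D$ has type $(r-1,1)$. Parts (1) and (2) now follow from Corollary 5 and §5.2. ∎

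## 6. Graphs without legs: proof of Theorem C(3)

Take $r=2$ and let $C=W(D)(0,0)$. It is spanned by pairs $(G,\omega)$. Each vertex $v$ of $G$ has $w(v)+1\ge2$ incoming edges and equally many outgoing edges. The symbol $\omega$ is an ordering of the edges, up to sign.

A graph with two edges having the same tail and the same head is zero, since it has an odd automorphism. If $e$ and $f$ form a directed $2$-cycle, then $G/e\cong G/f$ and the two contractions cancel. Thus the differential is the sum over the *simple* edges: the non-loop edges that are the only edge between their endpoints.

Contracting a simple edge preserves the number of loops. Hence $C=\bigoplus_jC_j$ as a complex, where $C_j$ is spanned by graphs with exactly $j$ loops.

Define $\iota:C_0\to C_1$ by adding a loop:
$$\iota(G,\omega)=\sum_v w(v)\,(G\cup\ell_v,\ \ell_v\wedge\omega).$$
This raises both weight and excess by one. It anticommutes with $d$, because vertex weights add under contraction.

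Define $\rho:C_1\to C_0$ by deleting the loop $\ell$, based at $v$:
$$\rho(G,\ell\wedge\omega)=\begin{cases}(G\setminus\ell,\ \omega)&\text{if }w(v)\ge2,\\0&\text{if }w(v)=1.\end{cases}$$
This also anticommutes with $d$. For $w(v)\ge2$ that is immediate. For $w(v)=1$, the vertex has exactly one other incoming edge $e$ and one other outgoing edge $f$. Only their contractions can contribute to $\rho\,dG$. If they form a $2$-cycle, neither is simple. Otherwise, after the loop is deleted, they give the same graph with opposite signs.

In weight $w$ we have
$$\rho\,\iota=w\cdot\mathrm{id}.$$
So $\iota$ is injective on cohomology.

Now let $w\ge4$ be even. Let $Q_w$ be the $w$-gon with each side replaced by two oppositely directed edges. It has no loops, weight $w$ and excess zero.

Its automorphism group is dihedral. A rotation permutes the clockwise and anticlockwise edges in the same way, so it is even on edges. A reflection acts on edges by $w$ transpositions, so it is also even. Hence $Q_w\ne0$ in $C_0$.

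The graph $Q_w$ has no simple edges, so $dQ_w=0$. It is not a coboundary, since there is nothing in negative excess. Therefore
$$0\ne[\iota Q_w]\in H^1(C)\qquad\text{in weight }w+1.$$
Dually, $H_1\big((P_2)_\infty^\circlearrowright(0,0)\big)$ is nonzero in every odd weight at least $5$. By §5.2, $P_2^\circlearrowright$ is not Koszul. ∎

**Acknowledgement.** The choice of edges in Lemma 2 was suggested by Chu's normal forms for flat virtual tangles [C]. No result of that paper is used.
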